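\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}

\newcommand{\g}{\mathfrak g}
\newcommand{\h}{\mathfrak h}
\newcommand{\kf}{\mathfrak k}
\newcommand{\m}{\mathfrak m}
\newcommand{\p}{\mathfrak p}
\newcommand{\s}{\mathfrak s}
\newcommand{\E}{\mathcal E}
\newcommand{\F}{\mathcal F}
\newcommand{\I}{\mathbb I}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\ric}{Ric}
\DeclareMathOperator{\Hess}{Hess}
\DeclareMathOperator{\Ad}{Ad}

\numberwithin{equation}{section}
\newtheorem{thm}[equation]{Theorem}
\newtheorem{prop}[equation]{Proposition}
\theoremstyle{definition}
\newtheorem{rmk}[equation]{Remark}

\begin{document}

\title[Non-existence of cohomogeneity one Ricci solitons]
{Non-existence of Cohomogeneity One Ricci Solitons:\\ A Wronskian Argument}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a short proof of the non-existence theorem of Dancer, Hall and Wang
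for compact cohomogeneity one Ricci solitons, and hence of B\"ohm's theorem for
Einstein metrics. The soliton equation makes a weighted Wronskian strictly
increasing, although it is non-negative at the first singular orbit and
non-positive at the second. The same function rules out complete non-compact
shrinkers. We also sharpen the estimate for the winding number of the
soliton equations.
\end{abstract}

\maketitle
\setcounter{section}{-1}

\section{\bf Introduction}

A Riemannian metric $\bar g$ and a smooth function $u$ form a
\emph{gradient Ricci soliton} if
\begin{equation}\label{GRS}
\ric(\bar g)+\Hess(u)+\frac{\epsilon}{2}\,\bar g=0
\end{equation}
for a constant $\epsilon$. When $\epsilon<0$ the soliton is \emph{shrinking}.
We allow $u$ to be constant, so Einstein metrics are included. By work of
Perelman \cite{Pe}, every Ricci soliton metric on a closed manifold satisfies
an equation of this form.

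Compact solitons which are not Einstein are hard to find. The first were the
K\"ahler metrics of Koiso \cite{Koi} and Cao \cite{Ca}, and a non-K\"ahler example
has recently been announced by Buttsworth and Wood \cite{BW}. The Koiso--Cao
soliton has cohomogeneity one: a compact group acts by isometries, with
hypersurfaces as generic orbits. It is natural to ask which actions of this kind
can preserve a soliton.

In the Einstein case, B\"ohm \cite{B1}, \cite{B2} found an obstruction in the
sign of the traceless Ricci tensor of the principal orbit (see also
\cite[Theorem 4.17]{Wa}). Dancer, Hall and Wang \cite[\S 3]{DHW} extended it
to solitons. Their proof follows B\"ohm's. It fixes a background metric, rescales
the orbit metrics to constant volume, and derives a second order equation for a
partial trace of the square of the rescaled metric. This trace is shown to blow up
at both singular orbits, and the equation is contradicted at an interior minimum.

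Here we obtain the same theorem by a single integration. Let $v$ be the volume
density of the $n$-dimensional principal orbits, and let $f$ be the length of
a suitable Killing field along a normal geodesic. The function
\[
J=e^{-u}\bigl(\dot v-n\,v\dot f/f\bigr)
\]
is smooth up to and including the singular orbits. Its derivative is read off
from the soliton equation, and its signs at the two ends follow from the vanishing
of $v$ there. No rescaling, background metric, asymptotic analysis or maximum
principle is needed.

The ingredients have a history. Comparing one summand with the total volume is
B\"ohm's idea. The integrating factor $e^{-u}v$ is standard for cohomogeneity one
solitons; see for instance \cite{BDGW} and \cite[\S\S 3, 4]{DeW}. B\"ohm and
Lafuente \cite{BL} apply the divergence theorem to orbit volume densities in a
much more general setting. The closest short argument we know is that of Chi
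\cite[\S 2]{Chi}, for Einstein metrics with two summands, which examines the
first zero of the difference of the two principal curvatures in phase space.

In \S 1 we put the soliton equation in divergence form. In \S 2 we prove the
non-existence theorem and then extend it to complete non-compact shrinkers.
In \S 3, which is independent of \S 2, we give a short proof of a stronger form of
the winding estimate of \cite{DHW}.

\section{\bf Cohomogeneity one Ricci soliton equations in divergence form}

Let a compact Lie group $G$ act by isometries on a closed connected manifold
$(M^{n+1},\bar g)$, with a closed interval as orbit space. Choose a unit speed
geodesic $\gamma:[0,\tau]\to M$ which meets each orbit once and orthogonally.
The isotropy group of $\gamma(t)$ is a fixed subgroup $K$ for $0<t<\tau$, and
we write $H_1,H_2\supset K$ for the isotropy groups at $0$ and $\tau$. Fix an
$\Ad_K$-invariant splitting $\g=\kf\oplus\p$ and put $\s_j=\h_j\cap\p$.
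As in \cite{DHW}, we assume that the two end orbits have dimension less than $n$,
that is, $\s_1$ and $\s_2$ are non-zero.

For $X\in\p$, let $X(t)$ be the value at $\gamma(t)$ of the Killing field
generated by $X$. It is orthogonal to $\dot\gamma$ and smooth on the
\emph{closed} interval $[0,\tau]$. It vanishes exactly when $X$ lies in the
isotropy algebra of $\gamma(t)$. For $0<t<\tau$, the map $X\mapsto X(t)$
identifies $\p$ with the tangent space of the orbit, and $\bar g=dt^2+g_t$ with
$g_t(X,Y)=\bar g(X(t),Y(t))$. The shape operator $L$, given by
$\dot g_t=2g_tL$, and the Ricci endomorphism $r$ of $g_t$ are then
$g_t$-symmetric endomorphisms of $\p$ commuting with $\Ad_K$. We write
$S=\tr r$.

Take a basis $X_1,\dots,X_n$ of $\p$, and let $v(t)$ be the determinant of
$X_1(t),\dots,X_n(t)$ in a parallel orthonormal frame of $\dot\gamma^\perp$.
Then $v$ is smooth on $[0,\tau]$. It vanishes at both ends, because
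$\s_j\neq0$, and nowhere else. We choose the frame so that $v>0$ on $(0,\tau)$.
Hence
\begin{equation}\label{ends}
v(0)=v(\tau)=0,\qquad \dot v(0)\ \geq\ 0\ \geq\ \dot v(\tau).
\end{equation}
Since $v^2=\det\bigl(g_t(X_a,X_b)\bigr)$, we also have $\dot v=(\tr L)\,v$
on $(0,\tau)$.

Now suppose that (\ref{GRS}) holds. Averaging over $G$, we may take $u=u(t)$ to
be invariant. Let $R=\bar R(\,\cdot\,,\dot\gamma)\dot\gamma$. By the Gauss
equation, the part of $\ric(\bar g)$ tangent to the orbits is
$r+R+L^2-(\tr L)L$, and the Riccati equation says that $R=-\dot L-L^2$
(cf.\ \cite{EW}). The tangential part of $\Hess(u)$ is $\dot uL$. So the
tangential part of (\ref{GRS}) is
\[
\dot L+(\tr L-\dot u)L=r+\frac{\epsilon}{2}\,\I .
\]
Multiplying by $e^{-u}v$ gives
\begin{equation}\label{div}
\frac{d}{dt}\bigl(e^{-u}v\,L\bigr)=e^{-u}v\,\Bigl(r+\frac{\epsilon}{2}\,\I\Bigr).
\end{equation}
This is the only consequence of (\ref{GRS}) needed for the main theorem.

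\section{\bf Non-existence results}

Write $\p=\p_1\oplus\dots\oplus\p_m$ for the decomposition into isotypic
components under $\Ad_K$. Each $\p_i$ is a sum of equivalent irreducible modules,
and is preserved by every endomorphism commuting with $\Ad_K$. We can now prove
the theorem of \cite[\S 3]{DHW}.

\begin{thm}\label{main}
Let $M$ be a closed cohomogeneity one $G$-manifold as in \S 1. Suppose that one of
the components $\p_{i_0}$ has the following properties:
\begin{enumerate}
\item[(i)] it is $\Ad_K$-irreducible;
\item[(ii)] the traceless Ricci tensor of every $G$-invariant metric on $G/K$
is negative definite on it;
\item[(iii)] $\p_{i_0}\cap\s_1=\p_{i_0}\cap\s_2=\{0\}$.
\end{enumerate}
Then $M$ carries no $G$-invariant gradient Ricci soliton.
\end{thm}

\begin{proof}
Suppose there is one. Pick $X\neq0$ in $\p_{i_0}$ and let $f(t)=|X(t)|$. By (iii),
$X(t)$ never vanishes, so $f$ is smooth and positive on $[0,\tau]$. Thus
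\begin{equation}\label{defJ}
J=e^{-u}\bigl(\dot v-n\,v\dot f/f\bigr)
\end{equation}
is smooth on $[0,\tau]$, and (\ref{ends}) gives $J(0)\geq0\geq J(\tau)$.

On $(0,\tau)$, by (i) and Schur's lemma, the symmetric operators $L$ and $r$ act on
$\p_{i_0}$ as real scalars $\ell$ and $\rho$. Differentiating $f^2=g_t(X,X)$ gives
$\ell=\dot f/f$, so $J=e^{-u}v\,(\tr L-n\ell)$. Take the trace of (\ref{div}) and
subtract $n$ times its eigenvalue on $\p_{i_0}$. The terms in $\epsilon$ cancel,
leaving
\begin{equation}\label{Jdot}
\dot J=e^{-u}v\,(S-n\rho).
\end{equation}
Condition (ii) says that $\rho<S/n$. Hence $J(0)<J(\tau)$, a contradiction.
\end{proof}

\begin{rmk}
Taking $u$ constant gives B\"ohm's theorem. Many actions satisfying (i)--(iii) are
listed in \cite[\S 7]{B2}. To compare the two proofs, note that
$J=e^{-u}f^n\frac{d}{dt}(v/f^n)$ is a weighted Wronskian of $f^n$ and $v$, while the
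function minimised in \cite{DHW} is a constant multiple of $(f^n/v)^{4/n}$.
\end{rmk}

\begin{rmk}
The proof gives more than was stated. First, irreducibility can be dropped. Let $\m$
be a sum of isotypic components, of dimension $d>0$, which meets $\s_1$ and $\s_2$
trivially. Suppose only that the traceless Ricci endomorphism of every invariant
metric has negative \emph{trace} on $\m$. Then the argument applies with
\[
f=\det(g_t|_{\m})^{1/2d},\qquad \ell=\tfrac1d\tr(L|_{\m}),\qquad
\rho=\tfrac1d\tr(r|_{\m}),
\]
the determinant being taken in a fixed basis of $\m$. Second, we never used that
$\epsilon$ is constant, nor the normal part of (\ref{GRS}). So there is also no
invariant solution of $\ric(\bar g)+\Hess(u)=\lambda\bar g+\mu\,du\otimes du$
with $u,\lambda,\mu$ invariant functions. This covers the Ricci almost soliton
and quasi-Einstein equations.
\end{rmk}

The monotonicity of $J$ is also useful when there is only one singular orbit. Put
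\[
w=e^{-u}v,\qquad \xi=\dot w/w=\tr L-\dot u .
\]
The normal part of (\ref{GRS}) is $\tr R+\ddot u+\epsilon/2=0$. By the Riccati
equation it can be written as
\begin{equation}\label{xidot}
\dot\xi=-\tr(L^2)+\frac{\epsilon}{2}.
\end{equation}

\begin{prop}
Let $M$ be a non-compact cohomogeneity one $G$-manifold with a singular orbit
$G/H_1$ of dimension less than $n$. Suppose that $\p_{i_0}$ satisfies
{\rm (i)} and {\rm (ii)}, and that $\p_{i_0}\cap\s_1=\{0\}$. Then $M$ carries no complete
$G$-invariant shrinking gradient Ricci soliton.
\end{prop}

\begin{proof}
For such a soliton, $\gamma$ and $J$ are defined on $[0,\infty)$. As before,
$J(0)\geq0$ and $J$ is strictly increasing, so $J\geq J(1)>0$ for $t\geq1$.
Every eigenvalue of $L$ has modulus at most $\sqrt{\tr(L^2)}$, so
$J\leq 2n\,w\sqrt{\tr(L^2)}$. With $a=J(1)/2n$, equation (\ref{xidot}) gives
\[
\dot\xi+a^2/w^2\leq\epsilon/2<0\qquad(t\geq1).
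\]
In particular $\xi\to-\infty$, and so $w\to0$. For large $t$ we have
\[
\frac{d}{dt}\bigl(\xi^2-a^2/w^2\bigr)=2\xi\,\bigl(\dot\xi+a^2/w^2\bigr)>0 .
\]
Therefore $\dot w^2=\xi^2w^2\geq a^2-bw^2$ for some constant $b$ and all large $t$.
Since $\dot w<0$ and $w\to0$, eventually $\dot w\leq-a/2$. This is impossible for a
positive function.
\end{proof}

\section{\bf The winding number}

Finally, consider any invariant shrinking soliton with non-constant potential,
defined for $0\leq t<T$ around a singular orbit of dimension less than $n$.
It need not be complete, and we impose none of (i)--(iii). By (\ref{xidot}), $\xi$ is
strictly decreasing. We suppose that it vanishes at some $t_*\in(0,T)$, the
\emph{turning point}.

On a connected gradient soliton, $\tr\Hess(u)-|\nabla u|^2-\epsilon u$ is a constant $C$
(see \cite[Chapter 1]{Cetc}). Following \cite{DHW}, put $\E=C+\epsilon u$ and
$\F=\dot u$. Then
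\begin{equation}\label{EF}
\dot\E=\epsilon\F,\qquad \dot\F=\E-\xi\F ,
\end{equation}
and $\F(0)=0$ by smoothness. Draw the $\F$-axis horizontally and the $\E$-axis
vertically. In \cite[\S 1]{DHW} it is shown that, for $\epsilon=-1$, a trajectory
starting at $\E(0)\neq0$ winds about the origin through an angle in
$[-(6+\frac{\pi}{4}),0]$ up to the turning point. In fact it never completes a
half turn.

\begin{prop}\label{wind}
The function $\F$ has no zero in $(0,t_*]$. If $\E(0)\neq0$, the winding angle up
to the turning point lies in $(-\pi,0)$.
\end{prop}

\begin{proof}
From (\ref{EF}) we get $\frac{d}{dt}(w\dot\F)=(\epsilon-\dot\xi)\,w\F$. Together with
(\ref{xidot}), this shows that
\[
Q=w\Bigl(\xi\dot\F-\frac{\epsilon}{2}\F\Bigr)\qquad\text{satisfies}\qquad
\dot Q=w\tr(L^2)\,\bigl(\xi\F-\dot\F\bigr).
\]
Suppose $\F(t_1)=0$ with $0<t_1\leq t_*$. Then $\dot\F(t_1)\neq0$, as otherwise
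uniqueness for (\ref{EF}) would make $u$ constant. Our formulas are linear in $\F$,
so we may assume $\dot\F(t_1)<0$. By Rolle's theorem, $\dot\F$ vanishes somewhere
in $(0,t_1)$; let $t_0$ be the last such point. On $(t_0,t_1)$ we have $\dot\F<0$,
$\F>0$ and $\xi>0$, so $\dot Q\geq0$. But $Q(t_0)=-\frac{\epsilon}{2}(w\F)(t_0)>0$,
whereas $Q(t_1)=(w\xi\dot\F)(t_1)\leq0$. This contradiction proves the first claim.

Since $\frac{d}{dt}(w\F)=w\E$ and $(w\F)(0)=0$, the sign of $\F$ is that of $\E(0)$
for small $t>0$, and hence on all of $(0,t_*]$. So the trajectory leaves the
$\E$-axis clockwise and stays in an open half-plane bounded by that axis.
\end{proof}

\begin{rmk}
In the compact setting of \S 1, $w$ vanishes at both ends, so there is a turning
point. Applying Proposition \ref{wind} from each end shows that a non-constant
potential is strictly monotone in $t$. This consequence is due to Deng and Wang
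\cite[Lemma 3.4]{DeW}. They state it for $S^4$ and $S^2\times S^2$, and prove it by
a general argument using the spectral gap of the drift Laplacian.
\end{rmk}

\begin{thebibliography}{BDGW}

\bibitem[B1]{B1} C. B\"ohm, \emph{Inhomogeneous Einstein metrics on low-dimensional
spheres and other low-dimensional spaces}, Invent. Math. \textbf{134} (1998), 145--176.

\bibitem[B2]{B2} C. B\"ohm, \emph{Non-existence of cohomogeneity one Einstein metrics},
Math. Ann. \textbf{314} (1999), 109--125.

\bibitem[BL]{BL} C. B\"ohm and R. A. Lafuente, \emph{Non-compact Einstein manifolds with
symmetry}, arXiv:2107.04210.

\bibitem[BW]{BW} T. Buttsworth and H. Wood, \emph{A compact non-K\"ahler shrinking Ricci
soliton}, arXiv:2611.20552.

\bibitem[BDGW]{BDGW} M. Buzano, A. S. Dancer, M. Gallaugher and M. Wang,
\emph{Non-K\"ahler expanding Ricci solitons II}, arXiv:1311.5097.

\bibitem[Ca]{Ca} H.-D. Cao, \emph{Existence of gradient K\"ahler--Ricci solitons}, in
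Elliptic and Parabolic Methods in Geometry, A K Peters, 1996, 1--16.

\bibitem[Chi]{Chi} H. Chi, \emph{Non-existence of cohomogeneity one Einstein metrics of
two summands}, arXiv:2505.06631.

\bibitem[Cetc]{Cetc} B. Chow et al., \emph{The Ricci Flow: Techniques and Applications,
Part I}, Math. Surveys Monogr. \textbf{135}, Amer. Math. Soc., 2007.

\bibitem[DHW]{DHW} A. S. Dancer, S. J. Hall and M. Y. Wang, \emph{Cohomogeneity one
shrinking Ricci solitons: an analytic and numerical study}, Asian J. Math.
\textbf{17} (2013), 33--61; arXiv:1105.6195.

\bibitem[DeW]{DeW} Y. Deng and G. Wang, \emph{Rigidity of cohomogeneity one shrinking
gradient Ricci solitons on $\mathbb S^4$ and $\mathbb S^2\times\mathbb S^2$},
arXiv:2612.16473.

\bibitem[EW]{EW} J.-H. Eschenburg and M. Y. Wang, \emph{The initial value problem for
cohomogeneity one Einstein metrics}, J. Geom. Anal. \textbf{10} (2000), 109--137.

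\bibitem[Koi]{Koi} N. Koiso, \emph{On rotationally symmetric Hamilton's equation for
K\"ahler--Einstein metrics}, Adv. Stud. Pure Math. \textbf{18-I} (1990), 327--337.

\bibitem[Pe]{Pe} G. Perelman, \emph{The entropy formula for the Ricci flow and its
geometric applications}, arXiv:math/0211159.

\bibitem[Wa]{Wa} M. Y. Wang, \emph{Einstein metrics from symmetry and bundle
constructions: a sequel}, arXiv:1208.4736.

\end{thebibliography}

\end{document}
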